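\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{argmax}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Limit sets of optimal anisotropic harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the high-energy behavior of the anisotropic harmonic oscillators that maximize the Riesz mean of order $\gamma\ge0$. In every dimension $d\geq 2$ the maximizers converge if and only if $\gamma\ge1$. For $\gamma<1$ they have finitely many limit points, except for the planar counting function, where every oscillator is a limit point. We also determine exactly, for all shifts, the limit set of the right triangles containing the most points of $(\N+\sigma)\times(\N+\tau)$. This settles a conjecture of Larson, which is true for $\gamma=0$ and false for $0<\gamma\le1$, and answers two questions of Marshall and Steinerberger.
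\end{abstract}

\maketitle

\section{Introduction and main results}

For $\beta>0$ consider the operator $\frac12(-\Delta+\beta x^2+\beta^{-1}y^2)$ in $L^2(\R^2)$. Write $\N=\{1,2,\dots\}$ and $\HH=\N-\frac12$. The eigenvalues $\mu_1(\beta)\le\mu_2(\beta)\le\dots$ are the numbers
\[
k_1\sqrt\beta+k_2/\sqrt\beta,\qquad k\in\HH^2 .
\]
The leading term of their asymptotics does not depend on $\beta$. We ask which $\beta$ make the high eigenvalues as small as possible, either individually or on average.

\subsection{Lattice points and Riesz means}
For $\gamma\ge0$ and $\sigma,\tau>-1$ let
\[
R^\gamma_{\sigma,\tau}(\beta,\lambda)=\sum_{k\in\N^2}\bigl(\lambda-(k_1+\sigma)\sqrt\beta-(k_2+\tau)/\sqrt\beta\bigr)_+^\gamma ,
\]
where $x_+^0$ is the indicator function of $[0,\infty)$. Thus $N_{\sigma,\tau}=R^0_{\sigma,\tau}$ counts the points of a shifted lattice in a right triangle of area $\lambda^2/2$. The oscillator corresponds to $\sigma=\tau=-\frac12$. As a function of $\beta\in(0,\infty)$ the sum is upper semicontinuous and compactly supported, so it has a maximum. We write $\beta(\lambda)$ for an arbitrary maximizer and define the \emph{limit set}
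\[
\LL^\gamma_{\sigma,\tau}=\bigcap_{\lambda>0}\overline{\bigcup_{\lambda'>\lambda}\argmax_{\beta>0}R^\gamma_{\sigma,\tau}(\beta,\lambda')}.
\]
Closures are taken in $(0,\infty)$, and fractions $p/q$ are always positive and reduced.

When the hypotenuse is replaced by a curved arc, the optimal stretching converges in great generality. This goes back to Antunes and Freitas \cite{AF}; see also \cite{AL,LL1,LL2}. Laugesen and Liu \cite{LL1,LL2} predicted that triangles behave differently, and Marshall and Steinerberger \cite{MS} proved that $\LL^0_{0,0}$ is infinite. The first two open problems of \cite{MS} ask for a description of the set of slopes that are maximizers for arbitrarily large $\lambda$, and whether that set equals $\LL^0_{0,0}$.

Larson \cite{La} proved that $\beta(\lambda)\to\frac{1+2\tau}{1+2\sigma}$ if $\gamma>0$ and $\sigma,\tau>-\frac12$, and that $\beta(\lambda)\to1$ for the oscillator if $\gamma>1$. He conjectured \cite[Conjecture 1.5]{La} that
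\begin{itemize}
\item[(A)] $\LL^0_{\sigma,\tau}$ is infinite for all $\sigma,\tau>-\frac12$;
\item[(B)] $\LL^\gamma_{-1/2,-1/2}$ is infinite for all $0\le\gamma\le1$.
\end{itemize}
Recently Leng, Lu, Tong and Zhu \cite{LLTZ} obtained sharp inequalities and quantitative convergence of maximizers for $\gamma=1$ and the unshifted lattice $\N^d$. As they point out, their extremal result does not directly apply to oscillators at a fixed energy.

\subsection{Main results}
Our first theorem gives the exact range in which the optimal oscillators converge and describes what happens outside it. It shows that (B) holds for $\gamma=0$ and fails for every $\gamma\in(0,1]$.

\begin{theorem}\label{thm:osc}
Let $\sigma=\tau=-\frac12$ and write $\LL^\gamma$ for the limit set.
\begin{enumerate}
\item If $\gamma\ge1$, then $\beta(\lambda)\to1$. For $\gamma=1$ we have $\beta(\lambda)=1+O(\lambda^{-1})$, and $O$ cannot be replaced by $o$.
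\item If $0<\gamma<1$, then $\LL^\gamma$ is a finite set of rational numbers containing $\frac12,1,2$, and $\dist(\beta(\lambda),\LL^\gamma)=O(\lambda^{-1})$. There are absolute constants $c,C>0$ such that
\[
c\gamma^{-2}\le\#\LL^\gamma\le C\gamma^{-2}.
\]
\item $\LL^0=(0,\infty)$.
\end{enumerate}
\end{theorem}

The case $\gamma>1$ is Larson's theorem. We do not obtain an explicit list of the finite sets in (ii). For the counting function, however, the limit set can be written down for all shifts. For $\sigma,\tau\ge-\frac12$ put
\[
\Lambda_{\sigma,\tau}=\Bigl\{\frac pq:\ \bigl|\sqrt{(1+2\sigma)p}-\sqrt{(1+2\tau)q}\,\bigr|<1\Bigr\},
\]
with $<$ replaced by $\le$ in the two \emph{exceptional cases} $\{\sigma,\tau\}=\{-\frac12,0\}$.

\begin{theorem}\label{thm:count}
If $\sigma,\tau\ge-\frac12$, then every element of $\Lambda_{\sigma,\tau}$ maximizes $N_{\sigma,\tau}(\,\cdot\,,\lambda)$ for arbitrarily large $\lambda$, and
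\[
\LL^0_{\sigma,\tau}=\overline{\Lambda_{\sigma,\tau}}.
\]
For $\sigma,\tau>-\frac12$ this is the infinite set $\Lambda_{\sigma,\tau}\cup\{\frac{1+2\tau}{1+2\sigma}\}$. If $\min\{\sigma,\tau\}<-\frac12$, then $\LL^0_{\sigma,\tau}$ is empty.
\end{theorem}

This proves (A) and contains Theorem \ref{thm:osc}(iii). It also answers the two questions from \cite{MS}: both sets are equal to $\{p/q:|\sqrt p-\sqrt q|<1\}$. Marshall and Steinerberger had shown that infinitely many of these fractions occur.

For individual eigenvalues we prove the following.

\begin{theorem}\label{thm:eig}
For every squarefree $D\in\N$ there are infinitely many $k$ for which the set of minimizers of $\beta\mapsto\mu_k(\beta)$ is exactly $\{p/q:pq=D\}$. In particular, every $\beta>0$ is a limit point of minimizers as $k\to\infty$.
\end{theorem}

\subsection{Idea of proof}
At a rational $\beta$ the Riesz mean has a periodic term of size $\lambda$, computed in \cite{MS,La}. Marshall and Steinerberger align the phases of these terms so that many slopes perform badly at once, and we use their idea repeatedly. However, changing $\beta$ by $O(\lambda^{-1})$ replaces the periodic term by an average over an interval centered at the current phase. For $0<\gamma\le1$ some such average is positive at \emph{every} phase. A slope near $1$ therefore always gains a fixed amount, and this excludes all but finitely many limit points. For $\gamma=0$ the periodic term is an odd function, and the gain can be made to vanish.

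We make this precise in any dimension $d\ge2$. Let $\Omega=\{\omega\in(0,\infty)^d:\omega_1\cdots\omega_d=1\}$ and $\one=(1,\dots,1)$. For $a\in(-\frac12,\infty)^d$ set
\[
R^\gamma(\omega,\lambda)=\sum_{k\in\HH^d}(\lambda-\omega\cdot k)_+^\gamma,\qquad R^\gamma_a(\omega,\lambda)=R^\gamma(\omega,\lambda-a\cdot\omega).
\]
In the plane we identify $\beta$ with $\omega=(\sqrt\beta,1/\sqrt\beta)$. Then $R^\gamma_{\sigma,\tau}=R^\gamma_a$ for $a=(\sigma+\frac12,\tau+\frac12)$. Put $W_i(\lambda)=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+i+1)}\lambda^{\gamma+i}$. Under the assumption
\begin{equation}\label{eq:S}
0\le\gamma\le1,\qquad a=0\ \text{ unless }\gamma=0,
\end{equation}
we define
\[
E(\omega,\lambda)=\frac{(d-1)!}{\lambda^{d-1}}\bigl(R^\gamma_a(\omega,\lambda)-W_d(\lambda)\bigr),\qquad
V(\omega)=\begin{cases}a\cdot\omega,&\gamma<1,\\ |\omega|^2/24,&\gamma=1.\end{cases}
\]

Let $\{x\}$ be the fractional part of $x$ and $\|x\|$ its distance to $\Z$. The sign $\equiv$ means congruence modulo $1$ unless another modulus is given. Let $\phi_\gamma(x)=\zeta(-\gamma,\{x+\frac12\})$, where $\zeta$ is the Hurwitz zeta function, extended to second argument $0$ by its limit from the right. In particular, $\phi_0(x)=-x$ on $[-\frac12,\frac12)$ and $\phi_1(x)=\frac1{24}-\frac12\|x\|^2$. With $U$ uniformly distributed on the simplex $\Sigma=\{u\in[0,1]^d:\sum u_i=1\}$, put
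\[
\Phi(x,h)=\mathbb E\,\phi_\gamma(x+h\cdot U),\qquad h\in H=\Bigl\{h\in\R^d:\sum h_i=0\Bigr\}.
\]

Call $\omega\in\Omega$ \emph{rational} if $\omega=\rho\nu$ with $\nu\in\N^d$ and $\gcd(\nu_1,\dots,\nu_d)=1$. Then $\rho=(\nu_1\cdots\nu_d)^{-1/d}$, and we define the \emph{phase}
\[
x_\nu(\lambda)=\lambda/\rho-a\cdot\nu+\tfrac12(\nu_1+\dots+\nu_d-1).
\]
A sequence $(\omega^j,\lambda_j)$ with $\omega^j\in\Omega$ and $\lambda_j\to\infty$ has \emph{type} $(\nu,x,h)$ if
\[
x_j:=x_\nu(\lambda_j)\to x\pmod1,\qquad h^j_i:=\frac{\lambda_j}\rho\log\frac{\rho\nu_i}{\omega^j_i}\to h_i\quad(1\le i\le d).
\]
In that case $h^j,h\in H$ and $\omega^j=\rho\nu+O(\lambda_j^{-1})$.

\begin{theorem}\label{thm:asym}
Assume \eqref{eq:S}. Let $\lambda_j\to\infty$ and $\omega^j\to\omega$ in $\Omega$.
\begin{enumerate}
\item If $\omega$ is not rational, or if $\lambda_j|\omega^j-\omega|\to\infty$, then $E(\omega^j,\lambda_j)\to-V(\omega)$.
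\item If the sequence has type $(\nu,x,h)$, then
\[
E(\omega^j,\lambda_j)\to-V(\omega)+\rho^{1+\gamma}\Phi(x,h),
\]
except possibly when $\gamma=0$, $x\equiv\frac12$ and $h=0$. In that case the right side bounds the upper limit.
\item If in \textup{(ii)} we have $d=2$ and $0<\gamma<1$, and if $x\not\equiv\frac12$ or $h\ne0$, then
\[
E(\omega^j,\lambda_j)=\rho^{1+\gamma}\Phi(x_j,h^j)-\tfrac1{24}|\omega|^2\lambda_j^{\gamma-1}+o(\lambda_j^{\gamma-1}).
\]
\end{enumerate}
\end{theorem}

Every sequence as in the theorem has a subsequence covered by (i) or (ii). For Theorem \ref{thm:count} this is not precise enough, since many slopes tie at order $\lambda$. We shall show that for suitable $\lambda$ these slopes capture \emph{exactly} the same number of points.

\subsection{Higher dimensions}
For $d\ge3$ the distribution of $h\cdot U$ need not be symmetric, so the oddness of $\phi_0$ no longer matters. The limit sets, defined as before, are then finite even for the counting function.

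\begin{theorem}\label{thm:high}
Let $d\ge3$.
\begin{enumerate}
\item If $\gamma\ge1$, the maximizers of $R^\gamma(\,\cdot\,,\lambda)$ on $\Omega$ converge to $\one$. If $0\le\gamma<1$, both $\one$ and $2^{-1/d}(2,1,\dots,1)$ are limit points.
\item Let either $0\le\gamma<1$ and $a=0$, or $\gamma=0$ and $a\in(0,\infty)^d$. Then the limit set for $R^\gamma_a$ is a finite set of rational points, and all maximizers lie within $O(\lambda^{-1})$ of it.
\item The minimizers over $\Omega$ of the $k$-th eigenvalue of $\frac12(-\Delta+\sum\omega_i^2x_i^2)$ stay in a compact set and have finitely many limit points as $k\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) includes the unshifted lattice $\N^d$, the higher-dimensional problem raised in \cite{MS}.

\subsection{Structure of the paper}
Section \ref{sec:prel} contains uniform bounds and the properties of $\Phi$ that we need. Theorem \ref{thm:osc}(i),(ii) and Theorem \ref{thm:high} are proved in Section \ref{sec:riesz}, and Theorems \ref{thm:count} and \ref{thm:eig} in Section \ref{sec:count}. The proof of Theorem \ref{thm:asym}, which relies only on Section \ref{sec:bounds}, is given in Section \ref{sec:asym}.

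\section{Preliminaries}\label{sec:prel}

\subsection{Uniform bounds}\label{sec:bounds}
We use standard facts about the Hurwitz zeta function \cite[\S25.11]{NIST}, among them the Fourier series
\begin{equation}\label{eq:fourier}
\phi_\gamma(x)=\frac{2\Gamma(1+\gamma)}{(2\pi)^{1+\gamma}}\sum_{l\ge1}\frac{(-1)^l\sin(2\pi lx-\pi\gamma/2)}{l^{1+\gamma}}\qquad(x\not\equiv\tfrac12)
\end{equation}
and the multiplication formula
\begin{equation}\label{eq:mult}
\frac1q\sum_{J=0}^{q-1}\phi_\gamma\Bigl(\frac{x+\frac12+J}q-\frac12\Bigr)=q^{-1-\gamma}\phi_\gamma(x)\qquad(x\in\R,\ q\in\N).
\end{equation}
The function $\phi_\gamma$ has mean zero and locally bounded variation, and is smooth off $\frac12+\Z$. It is continuous for $\gamma>0$ and upper semicontinuous for $\gamma=0$. For $0\le\gamma<1$ it is concave on $(-\frac12,\frac12)$, because $\partial_x^2\zeta(-\gamma,x)=\gamma(\gamma-1)\zeta(2-\gamma,x)$. In particular, $\phi_\gamma(\frac12)=\min\phi_\gamma<0$ for $0<\gamma<1$.

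We write $A=\max\phi_\gamma$. For $0\le\gamma\le1$ this number lies between two positive absolute constants. Indeed, $\zeta(-\gamma,x)=x^\gamma+\zeta(-\gamma,1+x)$ is uniformly bounded for $0<x\leq1$, and $2A\ge\int_0^1|\phi_\gamma|\ge|\hat\phi_\gamma(1)|$.

For $\kappa\ge0$ let
\[
e_\kappa(u)=\sum_{k\in\HH}(u-k)_+^\kappa-\frac{u_+^{\kappa+1}}{\kappa+1}.
\]

\begin{lemma}\label{lem:1d}
As $u\to\infty$,
\begin{equation}\label{eq:e}
e_\kappa(u)=\phi_\kappa(u)-\tfrac\kappa{24}u^{\kappa-1}+O(u^{\kappa-2}).
\end{equation}
For $u\ge0$ we have $e_0(u)=\phi_0(u)$ and $e_1(u)=-\frac12\|u\|^2$. If $\kappa>1$, then $e_\kappa\le0$, and $e_\kappa(u)\le-c_\kappa u^{\kappa-1}$ for $u\ge\frac12$, with $c_\kappa>0$.
\end{lemma}

\begin{proof}
For $u\geq0$ the sum defining $e_\kappa$ equals $\phi_\kappa(u)-\zeta(-\kappa,u+\frac12)$. Hence \eqref{eq:e} is the Euler--Maclaurin expansion of the last term. The formula for $e_0$ is immediate, and integrating it gives $e_1$. For $\kappa>1$ and $u>0$,
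\[
e_\kappa(u)=\kappa(\kappa-1)\int_0^u(u-v)^{\kappa-2}e_1(v)\,dv<0 .
\]
Together with \eqref{eq:e} and continuity, this gives the last claim.
\end{proof}

As in the lifting argument of Laptev \cite{Lap}, used also in \cite{La}, we sum over one coordinate at a time. Summing over $k_d$, then $k_{d-1}$, and so on, and splitting off the remainder each time, we obtain for $\omega\in\Omega$ and $\lambda>0$
\begin{equation}\label{eq:tele}
R^\gamma(\omega,\lambda)=W_d(\lambda)+T_1+\dots+T_d .
\end{equation}
Here $\kappa_i=\gamma+d-i$ and
\[
T_i=\frac{\Gamma(\gamma+1)}{\Gamma(\kappa_i+1)}\frac{\omega_i^{\kappa_i}}{\omega_{i+1}\cdots\omega_d}\sum_{k\in\HH^{i-1}}e_{\kappa_i}\Bigl(\frac{\lambda-\omega_1k_1-\dots-\omega_{i-1}k_{i-1}}{\omega_i}\Bigr).
\]
The sum has at most $\prod_{l<i}(2\lambda/\omega_l)$ non-zero terms, and $e_\kappa$ is bounded for $\kappa\le1$. Thus
\begin{equation}\label{eq:Tsmall}
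|T_i|\le C\omega_i^{1+\kappa_i}\lambda^{i-1}\qquad\text{if }\kappa_i\le1 .
\end{equation}
If $\kappa_i>1$, we insert $e_{\kappa_i}(u)\sim-\frac{\kappa_i}{24}u^{\kappa_i-1}$ and replace the Riemann sum by its integral. This gives, locally uniformly in $\omega$,
\begin{equation}\label{eq:Tbig}
T_i=-\tfrac1{24}\omega_i^2\,W_{d-2}(\lambda)+o(\lambda^{\gamma+d-2})\qquad\text{if }\kappa_i>1 .
\end{equation}

\begin{lemma}\label{lem:bounds}
There are $c,C>0$, depending on $\gamma$ and $d$, such that for all $\omega\in\Omega$ and $\lambda>0$:
\begin{enumerate}
\item if $0\le\gamma<1$, then $R^\gamma(\omega,\lambda)\le W_d(\lambda)+C(\min_i\omega_i)^{1+\gamma}\lambda^{d-1}$;
\item if $\gamma\ge1$ and $R^\gamma(\omega,\lambda)>0$, then $R^\gamma(\omega,\lambda)\le W_d(\lambda)-c(\max_i\omega_i)^2\lambda^{\gamma+d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:1d}, $T_i\le0$ whenever $\kappa_i\ge1$. For (i), order the coordinates so that $\omega_d$ is smallest and apply \eqref{eq:Tsmall} to $T_d$. For (ii), let $\omega_1$ be largest. Then $\lambda/\omega_1\ge\frac12$, and Lemma \ref{lem:1d} gives $T_1\le-c\omega_1^2\lambda^{\gamma+d-2}$.
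\end{proof}

\subsection{Sequences with positive gain}
Assume \eqref{eq:S} and $a\in[0,\infty)^d$. Put $V_0=\inf_\Omega V$, and define the \emph{gain} and its maximum by
\[
G=E+V_0,\qquad G^*(\lambda)=\max_{\omega\in\Omega} G(\omega,\lambda).
\]
Let also
\[
m=\inf_{x\in\R}\ \sup_{h\in H\setminus\{0\}}\Phi(x,h).
\]

\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item For every rational $\omega=\rho\nu$ we have
\[
\liminf_{\lambda\to\infty}G^*(\lambda)\ge\rho^{1+\gamma}m-(V(\omega)-V_0).
\]
\item If $\lambda_j\to\infty$ and $\liminf G(\omega^j,\lambda_j)\ge g>0$, then a subsequence has a type $(\nu,x,h)$ with
\[
g\le\rho^{1+\gamma}\Phi(x,h)-(V(\rho\nu)-V_0).
\]
In particular $\rho^{1+\gamma}\ge g/A$, which leaves finitely many possibilities for $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\lambda_j$ realizing the lower limit and such that $x_\nu(\lambda_j)$ converges modulo $1$. Apply Theorem \ref{thm:asym}(ii) to $\omega^j_i=\omega_ie^{-\rho h_i/\lambda_j}$ and optimize over $h\ne0$.

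For (ii), we first show that the $\omega^j$ stay in a compact set. If $\gamma<1$, then $R^\gamma_a(\omega,\lambda)\le R^\gamma(\omega,\lambda-V_0)$, so Lemma \ref{lem:bounds}(i) gives $G\le C(\min_i\omega_i)^{1+\gamma}+O(\lambda^{-1})$ uniformly on $\Omega$. Thus $\min_i\omega_i^j$ is bounded below. If $\gamma=1$, then Lemma \ref{lem:bounds}(ii) bounds $\max_i\omega^j_i$. So we may assume that $\omega^j$ converges. Since $g>0$, no subsequence falls under Theorem \ref{thm:asym}(i), and the claim follows from Theorem \ref{thm:asym}(ii).
\end{proof}

If $\gamma=0$ and all $a_i>0$, then $V$ attains its minimum at a unique point $\omega^*$. For each large prime $\ell$ we can choose $\nu\in\N^d$ with
\begin{equation}\label{eq:prime}
\nu_d=\ell,\qquad \ell\nmid\nu_1,\qquad|\nu_i-\ell\omega_i^*/\omega_d^*|\le1 .
\end{equation}
The corresponding rational point has $\rho\asymp\ell^{-1}$ and $\rho\nu=\omega^*+O(\ell^{-1})$. Hence $V(\rho\nu)-V_0=O(\ell^{-2})$.

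\subsection{The averages $\Phi$}
For $d=2$ and $h=\pm(r,-r)$, $r\ge0$, we write $\Phi(x,r)$ for $\Phi(x,h)$. This is the mean of $\phi_\gamma$ over $[x-r,x+r]$.

\begin{lemma}\label{lem:pos}
Let $0\le\gamma\le1$. If $d\ge3$, then $m>0$. If $d=2$ and $\gamma>0$, then
\[
m\ge c\gamma\qquad\text{and}\qquad\sup_{r\ge0}\Phi(0,r)\le C\gamma
\]
with absolute constants $c,C>0$.
\end{lemma}

\begin{proof}
Let $d\ge3$. For $h\ne0$ the function $\Phi(\,\cdot\,,h)$ is continuous, so the supremum defining $m$ is periodic and lower semicontinuous in $x$. It therefore suffices to show that it is positive at each $x$. Let $\Psi$ be the periodic $(d-1)$-fold primitive of $\phi_\gamma$ with mean zero, and let $h=(1,2,\dots,d-1,-d(d-1)/2)$. For $r>0$, the Hermite--Genocchi formula for divided differences gives
\[
r^{d-1}\Phi(x,rh)=(d-1)!\sum_{i=1}^d\frac{\Psi(x+rh_i)}{\prod_{l\ne i}(h_i-h_l)} .
\]
The right side is a continuous $1$-periodic function of $r$ with mean zero. Only the term $i=1$ contributes to its first Fourier coefficient, which is thus non-zero by \eqref{eq:fourier}. Hence the function is positive at some $r>0$.

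Let $d=2$ and put $\alpha_l=2\pi lx-\pi\gamma/2$. By \eqref{eq:fourier},
\begin{equation}\label{eq:Phi2}
r\Phi(x,r)=\frac{2\Gamma(1+\gamma)}{(2\pi)^{2+\gamma}}\sum_{l\ge1}\frac{(-1)^l\sin\alpha_l}{l^{2+\gamma}}\sin(2\pi lr).
\end{equation}
Since $\alpha_2-2\alpha_1=\pi\gamma/2$, we have
\[
\gamma\le\sin(\pi\gamma/2)\le|\sin\alpha_2|+2|\sin\alpha_1|.
\]
So the odd periodic function on the right of \eqref{eq:Phi2} has a Fourier coefficient of modulus at least $c\gamma$. Its maximum, attained at some $r\in(0,1)$, is therefore at least $c\gamma$. This gives $m\ge c\gamma$.

For $x=0$ the series in \eqref{eq:Phi2} equals $-\sin(\pi\gamma/2)\sum_l(-1)^ll^{-2-\gamma}\sin(2\pi lr)$. The last sum is bounded and vanishes at $r=0$. By summation by parts its derivative is bounded on $[0,\frac14]$. Both bounds are uniform in $\gamma$, so the sum is $O(r)$ and $\Phi(0,r)\le C\gamma$. The case $r=0$ follows by continuity.
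\end{proof}

\begin{lemma}\label{lem:bad}
Let $0\le\gamma<1$ and $d\ge2$. There is an $x_0$ with $\Phi(x_0,h)\le2^{-2/d}A$ for all $h\in H$.
\end{lemma}

\begin{proof}
Let $\Psi$ now be the primitive of $\phi_\gamma$ with $\max\Psi=-\min\Psi=:B$. By concavity, $\R/\Z$ splits into an arc where $\Psi$ increases and an arc where it decreases. Let $x_0$ be a zero of $\Psi$ in the second arc. Then $\Phi(x_0,0)=\phi_\gamma(x_0)\le0$.

If $l>0$ and $\Psi(x_0+l)=v>0$, then $\Psi$ takes the value $-B$ between $x_0$ and $x_0+l$. Hence $Al\ge B+v\ge2v$. In the same way $-\Psi(x_0-l)\le Al/2$. So the mean of $\phi_\gamma$ over any interval containing $x_0$ is at most $A/2$.

For $h\ne0$ let $f$ be the density of $h\cdot U$. It is unimodal by Brunn's theorem. Thus $\min\{f,f(0)\}$ is a superposition of indicator functions of intervals containing $0$, and
\[
\Phi(x_0,h)\le\tfrac12(1-w)A+wA,\qquad w=\int(f-f(0))_+ .
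\]
The set $\{f>f(0)\}$ lies on one side of $0$, say in $(0,\infty)$. The length of $\{z>0:f(z)>v\}$ is non-increasing in $v$, so
\[
w\le\Bigl(1-\frac{f(0)}{\max f}\Bigr)\int_0^\infty f .
\]
The hyperplane $h\cdot u=0$ passes through the centroid of $\Sigma$. For a convex body of dimension $d-1$, a hyperplane section through the centroid has at least $(1-1/d)^{d-2}$ times the volume of any parallel section \cite{MM,Fr}. Moreover, each side of it contains at least the proportion $(1-1/d)^{d-1}$ of the body \cite{Gr}. Hence $w=0$ for $d=2$, $w\le\frac5{27}$ for $d=3$, and $w\le(1-1/e)^2<\frac25$ for $d\ge4$. In each case $\frac12(1+w)\le2^{-2/d}$.
\end{proof}

\subsection{Phases in the plane}
Let $d=2$, $\gamma<1$ and $a_1,a_2\ge0$. Then $V_0=2\sqrt{a_1a_2}$, and we write $t=\lambda-V_0$. To a fraction $p/q$ we associate
\[
\nu=(p,q),\qquad n=pq=Ds^2\ \ (D\text{ squarefree}),\qquad\delta=(\sqrt{a_1p}-\sqrt{a_2q})^2 .
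\]
Then $\rho=n^{-1/2}$ and $V(p/q)-V_0=\delta/\sqrt n$. The integers $p+q-1$, $n$ and $Ds$ have the same parity, so
\begin{equation}\label{eq:phase}
x_\nu(\lambda)\equiv\sqrt n\,t-\delta+\tfrac n2\equiv s\theta_D(\lambda)-\delta,\qquad\theta_D(\lambda):=\sqrt D\,t+\tfrac D2 .
\end{equation}
The next lemma is a form of the alignment argument of \cite{MS}.

\begin{lemma}\label{lem:kron}
Let $D$ be squarefree, $z\in\R$ and $Q\in\N$. There are $\lambda_j\to\infty$ such that $\sqrt D\,t_j\in z+Q\Z$ and $\theta_{D'}(\lambda_j)\to0$ modulo $1$ for every squarefree $D'\ne D$.
\end{lemma}

\begin{proof}
The square roots of the squarefree integers are linearly independent over $\Q$ \cite{Be}. Hence so are $1$ and the numbers $Q\sqrt{D'/D}$, $D'\neq D$. Apply Kronecker's theorem to the first $j$ of these numbers, with accuracy $1/j$.
\end{proof}

\section{Proof of Theorems \ref{thm:osc} and \ref{thm:high}}\label{sec:riesz}

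We treat all $d\ge2$ together. Theorem \ref{thm:osc}(iii) is covered by Section \ref{sec:count}.

\subsection{Convergence for $\gamma\ge1$}
For $\gamma>1$ we argue as in \cite{La}. By \eqref{eq:tele} and \eqref{eq:Tbig},
\[
R^\gamma(\omega,\lambda)=W_d(\lambda)-\tfrac1{24}|\omega|^2W_{d-2}(\lambda)+o(\lambda^{\gamma+d-2})
\]
locally uniformly. Comparison with $\one$ and Lemma \ref{lem:bounds}(ii) confine the maximizers to a compact set. They therefore converge to $\one$, the unique minimizer of $|\omega|^2$ on $\Omega$.

Let $\gamma=1$, so that $V_0=d/24$ and $A=1/24$. By Lemmas \ref{lem:conc}(i) and \ref{lem:pos}, $\liminf G^*\ge m>0$. So any sequence of maximizers has a subsequence with a type $(\nu,x,h)$, where $\omega=\rho\nu$ satisfies
\[
0<24\rho^2\Phi(x,h)-(|\omega|^2-d)\le\rho^2-(|\omega|^2-d).
\]
Suppose that $\nu\ne\one$, say $\nu_1\ne\nu_2$. The arithmetic-geometric mean inequality gives
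\[
|\omega|^2=(\omega_1-\omega_2)^2+\bigl(\omega_1\omega_2+\omega_1\omega_2+\omega_3^2+\dots+\omega_d^2\bigr)\ge\rho^2+d,
\]
a contradiction. Since the sequence was arbitrary, all maximizers are $\one+O(\lambda^{-1})$.

If $d=2$ and $\lambda_j\in\N$, then $x\equiv\frac12$. As $\Phi(\frac12,0)=-\frac1{12}<0$, we must have $h\ne0$. So the rate cannot be improved.

\subsection{Finiteness}
Let $0\le\gamma<1$ and $(d,\gamma)\ne(2,0)$, so that $m>0$. If $a=0$, then Lemma \ref{lem:conc}(i) with $\omega=\one$ gives $\liminf G^*\ge m$. If $\gamma=0$ and $a\in(0,\infty)^d$, we use the point \eqref{eq:prime} instead and obtain $\liminf G^*\ge cm\ell^{-1}-C\ell^{-2}$. This is positive for large $\ell$.

In both cases, Lemma \ref{lem:conc}(ii) shows that every sequence of maximizers has a subsequence of the form $\rho\nu+O(\lambda_j^{-1})$, with $\nu$ in a fixed finite set. Hence the limit set is finite and consists of rational points, and the distance of the maximizers to it is $O(\lambda^{-1})$.

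For Theorem \ref{thm:high}(iii), let $\omega^k$ minimize the $k$-th eigenvalue and let $\lambda_k$ be the minimal value. By Lemma \ref{lem:bounds}(i), $\lambda_k\to\infty$. By minimality,
\[
R^0(\omega^k,\lambda_k)\ge k>\max_\omega R^0(\omega,\lambda_k-\lambda_k^{-1}).
\]
Thus $\liminf G(\omega^k,\lambda_k)\ge m$, and Lemma \ref{lem:conc}(ii) applies again.

\subsection{Failure of convergence for $\gamma<1$}
Let $a=0$ and $0\le\gamma<1$. Choose $x_1\not\equiv\frac12$ with
\[
\phi_\gamma(x_1)>A\max\bigl\{2^{(\gamma-1)/d},(2/3)^{(1+\gamma)/d}\bigr\}.
\]
If $x_\one(\lambda_j)\equiv x_1$, then Theorem \ref{thm:asym}(ii) gives $\liminf G^*(\lambda_j)\ge\phi_\gamma(x_1)>2^{-(1+\gamma)/d}A$. By Lemma \ref{lem:conc}(ii), a subsequence of maximizers converges to a rational point with $\nu_1\cdots\nu_d<2$, that is, to $\one$.

Let $\nu^0=(2,1,\dots,1)$ and take $x_0$ from Lemma \ref{lem:bad}. Since $2^{1/d}$ is irrational, there are $\lambda_j\to\infty$ with $x_\one(\lambda_j)\to x_0$ and $x_{\nu^0}(\lambda_j)\to x_1$ modulo $1$. Then
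\[
\liminf G^*(\lambda_j)\ge2^{-(1+\gamma)/d}\phi_\gamma(x_1)>A\max\bigl\{2^{-2/d},3^{-(1+\gamma)/d}\bigr\}.
\]
In Lemma \ref{lem:conc}(ii) this excludes both $\nu=\one$ and $\nu_1\cdots\nu_d\ge3$. So a permutation of $2^{-1/d}\nu^0$ is a limit point, and by symmetry all of them are. In the plane these points are $\beta=2$ and $\beta=\frac12$.

\subsection{The size of the limit set}
Let $d=2$, $a=0$ and $0<\gamma<1$. If $p/q\in\LL^\gamma$, then $\rho\ge\rho^{1+\gamma}\ge m/A\ge c\gamma$, so $pq\le C\gamma^{-2}$.

We claim that at most two limit points have a given product $pq$. Let $\beta_j\to p/q$ be maximizers with a type $(\nu,x,h)$ and $\Phi(x,h)>0$. Since $\phi_\gamma(\frac12)<0$, Theorem \ref{thm:asym}(iii) applies. If $p'q'=pq$, then the sequence $\beta_jp'q/(q'p)$ tends to $p'/q'$ and has the same $\rho$, the same $h^j$ and, by \eqref{eq:phase}, the same $x_j$ modulo $1$. Comparing the two expansions, maximality gives $p^2+q^2\le p'^2+q'^2$. Thus $pq$ determines $\{p,q\}$, and $\#\LL^\gamma\le C\gamma^{-2}$.

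Conversely, let $D\le c_0\gamma^{-2}$ be squarefree, where $c_0\leq1$ is a small absolute constant. Since $\gamma^{-\gamma}<2$, Lemma \ref{lem:pos} gives
\[
D^{-(1+\gamma)/2}A\ge\frac{A\gamma}{2\sqrt{c_0}}>\sup_r\Phi(0,r).
\]
Use Lemma \ref{lem:kron} to make $\theta_D(\lambda_j)$ a maximum point of $\phi_\gamma$, while $\theta_{D'}(\lambda_j)\to0$ for all $D'\ne D$. Testing with $\beta=D$ gives $\liminf G^*(\lambda_j)\ge D^{-(1+\gamma)/2}A$. Let $p/q$ be the limit point provided by Lemma \ref{lem:conc}(ii), with $pq=D's^2$. If $D'\ne D$, its phase tends to $0$ by \eqref{eq:phase}, which the last display rules out. So $D'=D$, and the lower bound on $\rho$ forces $s=1$.

Thus each such $D$ gives a different limit point. The squarefree integers have positive density and $\LL^\gamma\ne\emptyset$, so $\#\LL^\gamma\ge c\gamma^{-2}$. \qed

\section{Proof of Theorems \ref{thm:count} and \ref{thm:eig}}\label{sec:count}

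In this section $d=2$, $\gamma=0$ and $N=N_{\sigma,\tau}$. If some $a_i<0$, then $\inf V=-\infty$. By Theorem \ref{thm:asym}, $\max_\beta E(\beta,\lambda)\to\infty$ while $E$ stays bounded above on compact sets. So the limit set is empty.

From now on $a_1,a_2\ge0$. Outside the exceptional cases, $\Lambda=\Lambda_{\sigma,\tau}$ consists of the fractions with $\delta<\frac12$. If $a_1a_2>0$, the fractions \eqref{eq:prime} have $\delta=O(\ell^{-1})$, so $\Lambda$ is infinite and accumulates at $\beta^*=a_2/a_1$. It has no other accumulation point, since $V-V_0=\delta/\sqrt n$.

\subsection{Counting near a rational slope}

\begin{lemma}\label{lem:saw}
Let $x\in[-\frac12,\frac12)$ and $r\ge0$. Then $\Phi(x,r)\le|x|$. If $x\ne0$ and equality holds, then $r\le\frac12-|x|$.
\end{lemma}

\begin{proof}
If $|x|+r\le\frac12$, then $\Phi(x,r)=-x$. Otherwise $r>0$ and
\[
4r\Phi(x,r)=\bigl(\|x-r\|-\|x+r\|\bigr)\bigl(\|x-r\|+\|x+r\|\bigr).
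\]
The first factor has modulus at most $2\min\{|x|,r\}$. The second is strictly less than $|x-r|+|x+r|=2\max\{|x|,r\}$.
\end{proof}

For a fraction $p/q$ let $P(Y)=\#\{k\in\HH^2:pk_1+qk_2\le Y\}$, so that
\begin{equation}\label{eq:NP}
N(p/q,\lambda)=P(\sqrt n\,t-\delta).
\end{equation}
The values $pk_1+qk_2$ lie in $\frac{n+1}2+\Z$. Hence $P$ is constant on $[Y-\frac12,Y+\frac12)$ for $Y\in\frac n2+\Z$.

\begin{lemma}\label{lem:exact}
Let $0\le Y\in\frac n2+\Z$. Then $|P(Y)-Y^2/(2n)|\le p+q$. If $Y\in y+n\Z$ with $0\le y<\frac{p+q}2$, then
\[
P(Y)=\frac{Y^2-y^2}{2n}.
\]
\end{lemma}

\begin{proof}
Summing over $k_2$ and then over $k_1$, Lemma \ref{lem:1d} gives
\[
P(Y)-\frac{Y^2}{2n}=-\frac p{2q}\Bigl\|\frac Yp\Bigr\|^2+\sum_{k\in\HH,\ k\le Y/p}\phi_0\Bigl(\frac{Y-pk}q\Bigr).
\]
As $k$ runs over $q$ consecutive values, $Y-pk+\frac q2$ runs over $\frac12,\frac32,\dots,q-\frac12$ modulo $q$. So any $q$ consecutive terms of the sum add up to zero. The right side is therefore bounded by $p+q$ and has period $n$ in $Y$. Finally, $P(y)=0$.
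\end{proof}

We say that $k\in\HH^2$ is \emph{counted} by $N(\beta,\lambda)$ if $\omega\cdot(k+a)\le\lambda$.

\begin{lemma}\label{lem:tilt}
Let $(\beta_j,\lambda_j)$ have type $(\nu,x,\pm(r,-r))$ with $r\geq0$, and put $X_j=\sqrt n\,t_j-\delta$.
\begin{enumerate}
\item All $k$ counted by $N(\beta_j,\lambda_j)$ satisfy $\nu\cdot k\le X_j+r+o(1)$.
\item Let $Z_j\in\frac{n+1}2+\Z$ and $X_j\le Z_j\le X_j+1$. Suppose that for each $j$ either $Z_j>X_j$ or $\beta_j\ne p/q$. Then at least $(\frac12-o(1))\lambda_j/\sqrt n$ points $k\in\HH^2$ with $\nu\cdot k=Z_j$ are not counted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=\rho\nu$, and note that $X_j=\lambda_j/\rho-a\cdot\nu$. A counted point satisfies
\[
\nu\cdot k\le\rho^{-1}(\lambda_j-a\cdot\omega^j)\max_i(\omega_i/\omega^j_i)=X_j+r+o(1),
\]
which is (i).

The line in (ii) carries $\lambda_j/\sqrt n+O(1)$ equally spaced points of $\HH^2$. If one of them is counted, then $z=k+a$ satisfies $\omega^j\cdot z\le\lambda_j\le\omega\cdot z$. Write $\omega^j=(c_j\omega_1,\omega_2/c_j)$. If $c_j=1$, the second inequality is strict, so none of the points is counted. Otherwise the counted ones satisfy $(c_j-1)(c_j\omega_1z_1-\omega_2z_2)\le0$. Since $c_j\to1$, this holds for asymptotically half of the points.
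\end{proof}

\subsection{Every element of $\Lambda$ is a maximizer}\label{sec:all}
Fix a fraction $p_0/q_0$ with $\delta_0<\frac12$ and $p_0q_0=Ds_0^2$. Choose $\eta>0$ such that $s_0\eta+\delta_0<\frac12$ and no fraction satisfies $s\eta+\delta=\frac12$. The set
\[
F=\{p/q:\ pq=Ds^2,\ s\eta+\delta<\tfrac12\}
\]
is finite and contains $p_0/q_0$. Let $Q$ be a common multiple of the products $pq$ for $p/q\in F$, and let $y=\{D/2\}$. By Lemma \ref{lem:kron} there are $\lambda_j\to\infty$ with
\begin{equation}\label{eq:choice}
\sqrt D\,t_j=Y_j-\eta,\qquad Y_j\in y+Q\Z,\qquad\theta_{D'}(\lambda_j)\to0\pmod 1\quad(D'\ne D).
\end{equation}

For $p/q\in F$ we have $sY_j\in\frac n2+\Z$, $sY_j\in sy+n\Z$ and $sy<\sqrt n\le\frac{p+q}2$. Hence \eqref{eq:NP} and Lemma \ref{lem:exact} give
\begin{equation}\label{eq:tie}
N(p/q,\lambda_j)=P(sY_j-s\eta-\delta)=P(sY_j)=\frac{Y_j^2-y^2}{2D}=:K_j .
\end{equation}
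This value is the same for all elements of $F$, and the corresponding gain tends to $\eta/\sqrt D$.

Let $\beta_j$ be maximizers. By Lemma \ref{lem:conc}(ii), a subsequence has a type, with limit $p/q$ and $pq=D's^2$, such that
\[
\frac\eta{\sqrt D}\le\frac{\Phi(x,r)-\delta}{s\sqrt{D'}} .
\]
If $D'\ne D$, then $x\equiv-\delta$ by \eqref{eq:phase}. Lemma \ref{lem:saw} then gives $\Phi(x,r)\le\|\delta\|\le\delta$, a contradiction. So $D'=D$, we may take $x=-(s\eta+\delta)$, and
\begin{equation}\label{eq:squeeze}
s\eta+\delta\le\Phi(x,r)\le\|s\eta+\delta\| .
\end{equation}
It follows that $s\eta+\delta\le\frac12$, so $p/q\in F$. Equality holds in Lemma \ref{lem:saw}, so $x+r\le\frac12-2|x|<\frac12$. Since $X_j=sY_j+x$, Lemma \ref{lem:tilt}(i) shows that eventually all counted points satisfy $\nu\cdot k<sY_j+\frac12$. Therefore
\[
N(\beta_j,\lambda_j)\le P(sY_j)=K_j=N(p_0/q_0,\lambda_j),
\]
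and $p_0/q_0$ is a maximizer for infinitely many $j$.

It remains to treat the exceptional cases. By symmetry let $\sigma=-\frac12$ and $\tau=0$, so that $\Lambda=\N$. Since $e_1\le0$, for every $\beta$ we have
\[
N(\beta,\lambda)=\sum_{k\in\HH}\bigl\lfloor(\lambda\sqrt\beta-\beta k)_+\bigr\rfloor\le\frac{\lambda^2}2 .
\]
Let $p\in\N$, $y=\{p/2\}$ and $\sqrt p\,\lambda=Y\in y+p\N$. Then
\[
N(p,\lambda)=P(Y-\tfrac12)=P(Y)=\frac{\lambda^2}2-\frac{y^2}{2p}>\frac{\lambda^2}2-1 .
\]
As $N$ is integer valued, $p$ is a maximizer.

\subsection{There are no other limit points}
The fractions with $\delta=\frac12$ are the delicate ones. To exclude them we need a lower bound that holds for all large $\lambda$.

\begin{lemma}\label{lem:div}
If $a_1a_2>0$, or if $a_1=0<a_2<\frac12$, then $\max_\beta N(\beta,\lambda)-t^2/2\to\infty$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $Y=\sqrt n\,t+v\in\frac n2+\Z$ with $0\le v\le\frac12-\delta$. By \eqref{eq:NP} and Lemma \ref{lem:exact},
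\begin{equation}\label{eq:low}
N(p/q,\lambda)=P(Y)\ge\frac{t^2}2+\frac{vt}{\sqrt n}-p-q .
\end{equation}
To find suitable fractions we use van der Corput's estimates \cite[Theorems 5.9 and 5.11]{Ti}:
\[
\sum_{J<l\le2J}e^{2\pi if(l)}\ll\begin{cases}J\eps^{1/2}+\eps^{-1/2}&\text{if }|f''|\asymp\eps\text{ on }[J,2J],\\ J\eps^{1/6}+J^{1/2}\eps^{-1/6}&\text{if }|f'''|\asymp\eps\text{ on }[J,2J].\end{cases}
\]

Let $a_1a_2>0$. Take $(p_0,q_0)$ as in \eqref{eq:prime}, with a prime $q_0\asymp t^{1/4}$. Choose integers $p_1,q_1$ with $p_1q_0-p_0q_1=1$ and $0<q_1\le q_0$; then $|p_1-\beta^*q_1|\le2$. Consider
\[
(p,q)=(p_1,q_1)+2l(p_0,q_0),\qquad J<l\le2J,\quad J=t^{1/8}.
\]
These pairs are coprime, and $n$ has constant parity. They satisfy $p,q\asymp t^{3/8}$ and $\delta=O(J^2/q)=o(1)$. The function $f(l)=t\sqrt{pq}$ has $|f''|=t(pq)^{-3/2}\asymp t^{-1/8}$. Applying the first estimate to each non-zero integer multiple of $f$, we see that the values $f(l)$ become equidistributed modulo $1$ as $t\to\infty$. So for large $t$ one of the pairs has $v\in[\frac18,\frac14]$, and \eqref{eq:low} gives $N-t^2/2\ge ct^{5/8}$.

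Let $a_1=0<a_2<\frac12$. Take $(p,q)=(2l,1)$ and $J=t^{1/2}$. Now $\delta=a_2$, and $f(l)=t\sqrt{2l}$ has $f'''\asymp t^{-1/4}$. The second estimate gives equidistribution, so we can arrange $\frac12(\frac12-a_2)\le v\le\frac12-a_2$. Then \eqref{eq:low} gives $N-t^2/2\ge ct^{3/4}$.
\end{proof}

Suppose that maximizers $\beta_j$ converge to some $\beta\notin\overline\Lambda$. Then $a\ne0$ and $V(\beta)>V_0$. Testing with irrational slopes for which $V$ is close to $V_0$ shows that $\liminf G^*\ge0$. By Theorem \ref{thm:asym}, $\beta$ is a fraction $p/q$, and a subsequence has a type with $\Phi(x,r)\ge\delta$. Since $\beta\notin\Lambda$, Lemma \ref{lem:saw} forces
\[
\delta=\tfrac12,\qquad x\equiv\tfrac12,\qquad r=0,
\]
and we are not in an exceptional case. If $a_1=0$, then $a_2q=\frac12$ and hence $0<a_2<\frac12$. So, up to symmetry, Lemma \ref{lem:div} applies.

By \eqref{eq:phase} we can write $\sqrt n\,t_j=Y_j+\eps_j$ with $Y_j\in\frac n2+\Z$ and $\eps_j\to0$. Then $X_j=Y_j-\frac12+\eps_j$. By Lemma \ref{lem:tilt}(i), eventually all counted points satisfy $\nu\cdot k\le Y_j-\frac12$. For the indices with $\eps_j\ge0$ we obtain
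\[
N(\beta_j,\lambda_j)\le P(Y_j)\le t_j^2/2+p+q .
\]
For the indices with $\eps_j<0$, Lemma \ref{lem:tilt}(ii) with $Z_j=Y_j-\frac12$ gives
\[
N(\beta_j,\lambda_j)\le P(Y_j)-\bigl(\tfrac12-o(1)\bigr)\frac{\lambda_j}{\sqrt n}=\frac{t_j^2}2-\bigl(\tfrac12-o(1)\bigr)\frac{\lambda_j}{\sqrt n}.
\]
Both contradict Lemma \ref{lem:div}. This completes the proof of Theorem \ref{thm:count}. \qed

\subsection{Minimizing eigenvalues}
Let $a=0$, so that $t=\lambda$ and $\delta=0$. Choose $\lambda_j$ as in \eqref{eq:choice}, now with $\eta=\frac12$ and $Q=D$. The computation \eqref{eq:tie} gives $N(p/q,\lambda_j)=K_j$ whenever $pq=D$. For large $j$ the line $pk_1+qk_2=Y_j-\frac12$ meets $\HH^2$, so $\mu_{K_j}(p/q)=\lambda_j$ for all these fractions.

Suppose that for infinitely many $j$ some other slope $\beta_j$ has $\mu_{K_j}(\beta_j)\le\lambda_j$, that is, $N(\beta_j,\lambda_j)\ge K_j$. The derivation of \eqref{eq:squeeze} used only this inequality. So a subsequence converges to some $p/q$ with $pq=Ds^2$ and $s/2\le\Phi(x,r)\le\|s/2\|$. Hence $s=1$, $x\equiv\frac12$ and, by Lemma \ref{lem:saw}, $r=0$. Both parts of Lemma \ref{lem:tilt}, with $Z_j=X_j=Y_j-\frac12$, now give $N(\beta_j,\lambda_j)<P(Y_j)=K_j$. This contradiction proves the first claim of Theorem \ref{thm:eig}. The second follows because ratios of distinct primes are dense in $(0,\infty)$, by the prime number theorem. \qed

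\section{Proof of Theorem \ref{thm:asym}}\label{sec:asym}

Put $\tilde\lambda_j=\lambda_j-a\cdot\omega^j$ and, for $k\in\HH^{d-1}$,
\[
y_k=\bigl(\tilde\lambda_j-\omega^j_1k_1-\dots-\omega^j_{d-1}k_{d-1}\bigr)/\omega^j_d .
\]
The set $I_j=\{k:y_k\ge0\}$ has $(1+o(1))\,\omega_d\lambda_j^{d-1}/(d-1)!$ elements. Let $\xi_j$ be the distribution of $y_k$ modulo $1$ when $k$ is chosen uniformly from $I_j$.

We apply \eqref{eq:tele} at $(\omega^j,\tilde\lambda_j)$. The terms $T_i$ with $i<d$ are controlled by \eqref{eq:Tsmall} and \eqref{eq:Tbig}. The last one is $T_d=(\omega_d^j)^\gamma\sum_{k\in I_j}e_\gamma(y_k)$. By \eqref{eq:e}, the bounded function $e_\gamma-\phi_\gamma$ tends at infinity to $0$ if $\gamma<1$, and to $-\frac1{24}$ if $\gamma=1$. Therefore
\begin{equation}\label{eq:red}
E(\omega^j,\lambda_j)=-V(\omega)+\omega_d^{1+\gamma}\int\phi_\gamma\,d\xi_j+o(1).
\end{equation}
Summing a geometric series in $k_i$ shows that, for each $i<d$ and $l\in\Z\setminus\{0\}$,
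\begin{equation}\label{eq:geo}
|\hat\xi_j(l)|\le\frac C{\lambda_j\|l\omega^j_i/\omega^j_d\|}.
\end{equation}

\subsection{The equidistributed case}
Assume the hypotheses of (i) and fix $l\ne0$. We claim that
\[
\max_{i<d}\lambda_j\|l\omega^j_i/\omega^j_d\|\to\infty.
\]
This is clear if some $l\omega_i/\omega_d$ is not an integer. Otherwise $\omega$ is rational, so $\lambda_j|\omega^j-\omega|\to\infty$. The claim then follows because the ratios $\omega_i/\omega_d$ are smooth coordinates on $\Omega$. By \eqref{eq:geo}, $\xi_j$ converges weakly to Lebesgue measure. Since $\phi_\gamma$ is Riemann integrable with mean zero, \eqref{eq:red} gives (i).

\subsection{Near a rational point}
Let the sequence have type $(\nu,x,h)$. By \eqref{eq:geo}, $\hat\xi_j(l)\to0$ unless $\nu_d$ divides every $l\nu_i$, that is, unless $\nu_d\mid l$.

To compute the remaining coefficients, put
\[
u(k)=\tilde\lambda_j^{-1}\bigl(\omega^j_1k_1,\dots,\omega^j_{d-1}k_{d-1},\omega^j_dy_k\bigr)\in\Sigma .
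\]
These points lie on a grid whose mesh tends to zero, so they become uniformly distributed on $\Sigma$. Since $\nu_i/\omega^j_i=\rho^{-1}e^{\rho h^j_i/\lambda_j}$, we have, uniformly in $k\in I_j$,
\[
\sum_{i<d}\nu_ik_i+\nu_dy_k=\frac{\tilde\lambda_j}\rho\sum_{i=1}^du_i(k)e^{\rho h^j_i/\lambda_j}=\frac{\lambda_j}\rho-a\cdot\nu+h^j\cdot u(k)+O(\lambda_j^{-1}).
\]
In terms of the integer $J_k=-\sum_{i<d}\nu_i(k_i+\frac12)$, this reads
\begin{equation}\label{eq:key}
\nu_d\bigl(y_k+\tfrac12\bigr)=x_j+\tfrac12+h^j\cdot u(k)+J_k+O(\lambda_j^{-1}).
\end{equation}
This determines the limit of $\hat\xi_j(l)$ for $\nu_d\mid l$. Comparing Fourier coefficients, we find that $\xi_j$ converges weakly to the distribution $\xi$ of
\[
\frac{x+\frac12+h\cdot U+J}{\nu_d}-\frac12\pmod1,
\]
where $J$ is uniform on $\{0,\dots,\nu_d-1\}$ and independent of $U$. By \eqref{eq:mult},
\[
\omega_d^{1+\gamma}\int\phi_\gamma\,d\xi=(\omega_d/\nu_d)^{1+\gamma}\Phi(x,h)=\rho^{1+\gamma}\Phi(x,h).
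\]
The function $\phi_\gamma$ is bounded and upper semicontinuous. It is continuous $\xi$-almost everywhere unless $\gamma=0$, $x\equiv\frac12$ and $h=0$. Thus \eqref{eq:red} gives (ii).

\subsection{The next term in the plane}
Assume the hypotheses of (iii) and write $\nu=(p,q)$. Split $I_j$ into its $q$ classes modulo $q$. Each class has $\omega_2\lambda_j/q+O(1)$ elements and corresponds to one residue $J$ of $J_k$ modulo $q$.

On such a class, the numbers $y_k-(J_k-J)/q$ are congruent to $y_k$ and form an arithmetic progression. By \eqref{eq:key}, its endpoints are within $O(\lambda_j^{-1})$ of
\begin{equation}\label{eq:ends}
\frac{x_j+\frac12\pm h^j_1+J}q-\frac12 .
\end{equation}
As $\phi_\gamma$ has locally bounded variation, its average over the progression differs by $O(\lambda_j^{-1})$ from its mean over the interval spanned by the progression. The mean of $\phi_\gamma$ over an interval is a locally Lipschitz function of the endpoints, except where both equal the same point of $\frac12+\Z$. Our hypothesis excludes that case in the limit. We may therefore replace the endpoints by \eqref{eq:ends}, at the cost of another $O(\lambda_j^{-1})$. Summing over the classes and using \eqref{eq:mult}, we obtain
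\[
(\omega_2^j)^\gamma\sum_{k\in I_j}\phi_\gamma(y_k)=\rho^{1+\gamma}\lambda_j\Phi(x_j,h^j)+O(1).
\]
The $y_k$ have spacing $\omega_1^j/\omega_2^j$, so \eqref{eq:e} gives
\[
(\omega_2^j)^\gamma\sum_{k\in I_j}(e_\gamma-\phi_\gamma)(y_k)\sim-\frac\gamma{24}\,\frac{\omega_2^{1+\gamma}}{\omega_1}\int_0^{\lambda_j/\omega_2}y^{\gamma-1}\,dy=-\frac{\omega_2^2}{24}\lambda_j^\gamma .
\]
Finally, $T_1=-\frac1{24}\omega_1^2\lambda_j^\gamma+o(\lambda_j^\gamma)$ by \eqref{eq:Tbig}. Adding the three contributions proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{AF} P.~R.~S. Antunes and P.~Freitas, \emph{Optimal spectral rectangles and lattice ellipses}, Proc. R. Soc. Lond. Ser. A \textbf{469} (2013), no.~2150.

\bibitem{AL} S.~Ariturk and R.~S. Laugesen, \emph{Optimal stretching for lattice points under convex curves}, Port. Math. \textbf{74} (2017), 91--114.

\bibitem{Be} A.~S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

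\bibitem{Fr} M.~Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. \textbf{69} (1997), 515--522.

\bibitem{Gr} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{Lap} A.~Laptev, \emph{Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces}, J. Funct. Anal. \textbf{151} (1997), 531--545.

\bibitem{La} S.~Larson, \emph{Maximizing Riesz means of anisotropic harmonic oscillators}, Ark. Mat. \textbf{57} (2019), 129--155; arXiv:1712.10247.

\bibitem{LL1} R.~S. Laugesen and S.~Liu, \emph{Optimal stretching for lattice points and eigenvalues}, Ark. Mat. \textbf{56} (2018), 111--145.

\bibitem{LL2} R.~S. Laugesen and S.~Liu, \emph{Shifted lattices and asymptotically optimal ellipses}, J. Anal. \textbf{26} (2018), 71--102.

\bibitem{LLTZ} G.~Leng, Y.~Lu, R.~Tong and T.~Zhu, \emph{Extremal Riesz means and stability for lattice points in simplices}, preprint (2026), arXiv:2612.13339.

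\bibitem{MM} E.~Makai, Jr. and H.~Martini, \emph{The cross-section body, plane sections of convex bodies and approximation of convex bodies, I}, Geom. Dedicata \textbf{63} (1996), 267--296.

\bibitem{MS} N.~F. Marshall and S.~Steinerberger, \emph{Triangles capturing many lattice points}, Mathematika \textbf{64} (2018), 551--582.

\bibitem{NIST} F.~W.~J. Olver et al. (eds.), \emph{NIST Digital Library of Mathematical Functions}.

\bibitem{Ti} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
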